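\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\loc}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\mm}{{\mathfrak m}}

\begin{document}

\pagestyle{myheadings}
\markboth{Normal Forms of Plane Branches}{Normal Forms of Plane Branches}

\begin{center}
{\LARGE A Short Proof of the Normal Forms\\[2mm]
Theorem for Plane Branches}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{center}
Abstract
\end{center}

We prove the existence and the uniqueness of the Hefez--Hernandes
normal forms of plane branches by a single elementary argument on
power series in one variable. \vspace{3mm}

\noindent {\footnotesize AMS Subject Classification (2020).
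Primary: 14H20. Secondary: 32S05, 32S10}
\vspace{8mm}

\section{Introduction}

This note gives a short and complete proof of the theorem of
A.~Hefez and M.~E.~Hernandes that classifies plane branches up to
analytic equivalence.

S.~Ebey \cite{E} and O.~Zariski \cite{Z1,Z} approached the
classification by removing as many terms as they could from a
Puiseux parametrization. Zariski found the first term that cannot be
removed, and read its exponent $\lambda$ from the value of a
differential. Hefez and Hernandes \cite{HH} showed that the set
$\Lambda$ of values of all differentials decides which of the later
terms can be removed, and that what remains is unique up to
homothety. Their proof applies the Complete Transversal Theorem of
\cite{BKP} to groups of jets. It lists, case by case, the elements
of $\Lambda$ missed by the changes of coordinates tangent to the
identity, and removes one exceptional term by a separate computation
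in a larger group. Uniqueness is then drawn from the tangent spaces
and the connectedness of the orbits. The method was extended to
reducible curves in \cite{HR}.

The work closest to ours is that of P.~Fortuny Ayuso \cite{F}. He
gave a new proof of the existence half of the theorem by comparing,
inductively, the Taylor expansions of two flows in the plane: that
of the vector field dual to a differential, and that of an auxiliary
field tangent to the branch. Fortuny Ayuso and J.~Rib\'on \cite{FR}
developed this into a dynamical solution of the moduli problem, in
which a vector field and a branch are followed through a sequence of
blow-ups.

From \cite{HH} we keep the plan of eliminating one term at a time
and treating homotheties apart. From \cite{F,FR} we take the idea of
integrating the vector field dual to a differential; our derivation
$\delta$ is the auxiliary field of \cite{F}, restricted to the
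branch. The correspondence between unipotent maps and formal vector
fields is classical, and it is also used in \cite{FR}.
Lemma~\ref{zariski} goes back to \cite{Z1}. The simplification comes
from two further observations.

The first is that, to study the term of order $k$, one needs only to
know which operators on $\C[[t]]$ preserve the subspace
$\mm+t^k\C[[t]]$, where $\mm$ is the maximal ideal of the branch. A
derivation that raises orders preserves it exactly when its
exponential does. The exponential then gives the existence of the
normal forms, and the logarithm gives their uniqueness, by the same
few lines. No orbits, flows in the plane or blow-ups are needed.

The second is that the differentials which remove terms are
recognized by the condition $d\omega(0)=0$. This is a single linear
condition, so it costs at most one element of $\Lambda$, and that
element turns out to be the one that defines $\lambda$. This
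replaces the case analysis, and no exceptional term appears.

The only result on branches used in the proof is the existence of
the conductor. In particular, we assume neither the elimination
criteria of Ebey and Zariski nor Zariski's reduction involving
$\lambda$.

\section{Preliminaries}

Let $\M_2$ be the maximal ideal of $\loc_2=\C\{X,Y\}$, and let
$\Omega_2=\loc_2\,dX+\loc_2\,dY$. We write $(t^k)$ for the ideal
$t^k\C[[t]]$, $O(t^k)$ for an unspecified element of it, and $v$ for
the order in $t$. We put $v(\xi\,dt)=v(\xi)+1$, so that
$v(d\xi)=v(\xi)$ whenever $\xi(0)=0$.

Fix integers $1<n<m$ with $n\nmid m$. A \emph{Puiseux
parametrization} is an analytic map germ
\[
\varphi=(x,y)=\Big(t^n,\ t^m+\sum_{i>m}a_it^i\Big)
\]
which is primitive, that is, injective. Two of them, $\varphi$ and
$\psi$, are \emph{$\mathcal A$-equivalent} if
\begin{equation}\label{equiv}
\sigma\circ\varphi=\psi\circ\rho
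\end{equation}
for some germs of analytic automorphisms $\sigma$ of $(\C^2,0)$ and
$\rho$ of $(\C,0)$. In suitable coordinates every singular plane
branch has a Puiseux parametrization, and $\mathcal A$-equivalence
expresses the analytic equivalence of branches (see \cite{Z}). We
call the equivalence \emph{strict} if $\rho=t+O(t^2)$.

For $r\in\C^*$, the \emph{homothety}
$\varphi\mapsto\varphi_r=(t^n,r^{-m}y(rt))$ replaces each $a_i$ by
$r^{i-m}a_i$. We have $\varphi(t)=H(\varphi_r(t/r))$, with
$H=(r^nX,r^mY)$. Hence $\varphi_r$ is $\mathcal A$-equivalent to
$\varphi$, and if \eqref{equiv} holds with $\rho'(0)=r$, then
$\varphi$ is strictly equivalent to $\psi_r$.

The \emph{values} of $h\in\loc_2$ and $\omega\in\Omega_2$ are
$v_\varphi(h)=v(\varphi^*h)$ and
$v_\varphi(\omega)=v(\varphi^*\omega)$. The finite values of
functions form a semigroup $\Gamma$, whose first two generators are
$n$ and $m$ (these are $v_0$ and $v_1$ in \cite{HH}). The finite
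values of differentials form a set $\Lambda$. When
$\Lambda\not\subset\Gamma$, the \emph{Zariski invariant} is
\[
\lambda=\min(\Lambda\setminus\Gamma)-n .
\]

Put $\mm=\mm_\varphi=\varphi^*(\M_2)$. Since $\C\{t\}$ is the
normalization of $\varphi^*(\loc_2)$ and is finite over it, the
conductor is not zero (see \cite{E,Z}). So there is an integer
$N>m$ such that
\begin{equation}\label{cond}
t^N\C\{t\}\subset\mm .
\end{equation}

Relation \eqref{equiv} gives $\rho^*\psi^*=\varphi^*\sigma^*$ on
functions and on differentials. In particular
$\rho^*\mm_\psi=\mm_\varphi$. As $\rho^*$ preserves orders,
$\Gamma$, $\Lambda$ and $\lambda$ are $\mathcal A$-invariant, and
the same $N$ serves for a whole $\mathcal A$-equivalence class.

We can now state the result, which is Theorem 2.1 of \cite{HH}.

\begin{theo}[The Normal Forms Theorem]\label{main}
A Puiseux parametrization which is not $\mathcal A$-equivalent to
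$(t^n,t^m)$ has a Zariski invariant $\lambda$, and is
$\mathcal A$-equivalent to one of the form
\begin{equation}\label{normal}
\Big(t^n,\ t^m+t^\lambda+
\sum_{\substack{i>\lambda\\ i+n\notin\Lambda}}a_it^i\Big).
\end{equation}
Let $\varphi$ and $\varphi'$ be in this form, with the same $\Gamma$
and $\Lambda$, and with coefficients $a_i$ and $a_i'$. They are
$\mathcal A$-equivalent exactly when some $r\in\C^*$ satisfies
$r^{\lambda-m}=1$ and $a_i=r^{i-m}a_i'$ for every $i$.
\end{theo}

The proof occupies the next three sections.

\section{Differentials and their Values}

We begin with the functions of small value.

\begin{lem}\label{low}
Let $\varphi$ be a Puiseux parametrization and let $h\in\M_2$.
\begin{enumerate}
\item[(a)] We have $m-n\notin\Gamma$ and
$\varphi^*h=h_X(0)t^n+O(t^{n+1})$. If $v_\varphi(h)\geq m$, then
$h_X(0)=0$ and $\varphi^*h=h_Y(0)t^m+O(t^{m+1})$. In particular, the
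elements of $\mm$ of order greater than $m$ lie in $\mm^2$.
\item[(b)] Let $x_1=t^n+O(t^{n+1})$ and $y_1=t^m+O(t^{m+1})$ belong
to $\mm$, and let $\rho=t+O(t^2)$ satisfy $\rho^n=x_1$. Then
$(t^n,y_1\circ\rho^{-1})$ is a Puiseux parametrization strictly
equivalent to $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomials of value at most $m$ are $Y$ and some powers of $X$.
Their values are distinct, because $n\nmid m$, so their leading terms
cannot cancel. This gives (a). For (b), write
$(x_1,y_1)=\sigma\circ\varphi$, where $\sigma$ has its components in
$\M_2$. By (a), the Jacobian matrix of $\sigma$ at $0$ is triangular
with ones on the diagonal. So $\sigma$ is an automorphism, and
$\sigma\circ\varphi\circ\rho^{-1}=(t^n,y_1\circ\rho^{-1})$.
\end{proof}

Now consider the hyperplane
\[
\Omega_2^+=\{\omega\in\Omega_2;\ d\omega(0)=0\}
\]
of the $\C$-vector space $\Omega_2$, and let
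$\Lambda^+\subset\Lambda$ be the set of finite values of its
elements.

\begin{lem}\label{hyper}
The set $\Lambda^+$ is $\mathcal A$-invariant and contains
$\Gamma\setminus\{0\}$. The set $\Lambda\setminus\Lambda^+$ has at
most one element.
\end{lem}

\begin{proof}
The space $\Omega_2^+$ is preserved by the automorphisms of
$(\C^2,0)$ and contains the exact forms, which proves the first
sentence. If $\omega_1,\omega_2\notin\Omega_2^+$ and
$v_\varphi(\omega_1)<v_\varphi(\omega_2)$, then
$\omega_1-c\,\omega_2\in\Omega_2^+$ for some $c\in\C$, and therefore
$v_\varphi(\omega_1)\in\Lambda^+$. This proves the second.
\end{proof}

\begin{lem}\label{trace}
Let $\omega=Q\,dX-P\,dY$ have value greater than $n+m$. Then
$\omega\in\Omega_2^+$ if and only if $v_\varphi(P)>n$ and
$v_\varphi(Q)>m$.
\end{lem}

\begin{proof}
If $P$ were a unit, $P\,dY$ would have value $m$. So would $Q\,dX$,
and $m-n$ would be in $\Gamma$. Hence $v_\varphi(P)\geq n$, and then
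$Q\,dX=\omega+P\,dY$ shows that $v_\varphi(Q)\geq m$. By
Lemma~\ref{low}(a), $\alpha=P_X(0)$ is the coefficient of $t^n$ in
$\varphi^*P$, and $\beta=Q_Y(0)$ is that of $t^m$ in $\varphi^*Q$.
As $\varphi^*\omega$ has no term in $t^{n+m-1}dt$, we get
$n\beta=m\alpha$. Thus $d\omega(0)=-(\alpha+\beta)\,dX\wedge dY$
vanishes if and only if $\alpha=\beta=0$.
\end{proof}

\begin{lem}\label{zariski}
Let $\omega_0=nX\,dY-mY\,dX$. Every $\ell\in\Lambda$ with
$\ell<v_\varphi(\omega_0)$ belongs to $\Gamma$.
\end{lem}

\begin{proof}
Modulo $\loc_2\,\omega_0$ we have, for $i,j\geq0$,
\begin{align*}
d(X^{i+1}Y^j)&\equiv(i+1+jm/n)\,X^iY^j\,dX,\\
d(X^iY^{j+1})&\equiv(j+1+in/m)\,X^iY^j\,dY.
\end{align*}
Take $\omega$ of value $\ell$ and apply this to its finitely many
monomials of value at most $\ell$. We get $\omega=dh+\eta$, with
$h\in\M_2$ and $v_\varphi(\eta)>\ell$. So $\ell=v_\varphi(h)$.
\end{proof}

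\section{Passage from Derivations to Substitutions}

In this section a \emph{derivation} is an operator
$\delta=\epsilon\,d/dt$ on $\C[[t]]$ with $\epsilon\in(t^2)$, and a
\emph{substitution} is an operator $T\colon f\mapsto f\circ\tau$
with $\tau\in t+(t^2)$. Both $\delta$ and $T-1$ raise orders, so the
mutually inverse series
\begin{equation}\label{explog}
T-1=\delta+\frac{\delta^2}{2!}+\cdots,\qquad
\delta=(T-1)-\frac{(T-1)^2}{2}+\cdots
\end{equation}
make sense. They define a bijection between derivations and
substitutions.

We recall the classical proof of this fact. By Leibniz's rule,
$\exp\delta$ is multiplicative. Conversely, given $T$, put
$T^s=\sum_j\binom{s}{j}(T-1)^j$. Each coefficient of
$T^s(fg)-T^s(f)\,T^s(g)$ is a polynomial in $s$ that vanishes on the
positive integers, hence is zero. Differentiating at $s=0$ shows
that $\log T$ satisfies Leibniz's rule. Finally, $\exp\delta$ and
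$\log T$ are $t$-adically continuous, so they are determined by the
image of $t$ and have the required form.

Given a Puiseux parametrization $\varphi=(x,y)$ and an integer
$k>m$, consider the subspaces of $\C[[t]]$
\[
W=\mm+(t^k),\qquad V=\mm^2+(t^{k+1}).
\]
The space $W$ depends only on $\varphi$ modulo $t^k$. The space $V$
is contained in $W$, and is spanned by $(t^{k+1})$ and the products
of two elements of $W$.

\begin{prop}\label{key}
For $k>m$ and $b\in\C^*$, the following are equivalent.
\begin{enumerate}
\item[(i)] $k+n\in\Lambda^+$.
\item[(ii)] Some derivation $\delta$ satisfies $\delta W\subset W$
and $\delta y+bt^k\in V$.
\item[(iii)] Some substitution $T$ satisfies $TW\subset W$ and
$T(y+bt^k)-y\in V$.
\item[(iv)] $\varphi$ is strictly equivalent to some $\psi=(t^n,z)$
with $z=y+bt^k+O(t^{k+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) $\Rightarrow$ (ii). Take $Q\,dX-P\,dY\in\Omega_2^+$ of value
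$k+n$, and put $p=\varphi^*P$, $q=\varphi^*Q$. After multiplying the
form by a constant, we have
\begin{equation}\label{lead}
q-p\,\frac{dy}{dx}=bt^k+O(t^{k+1}).
\end{equation}
By Lemma~\ref{trace}, $v(p)>n$ and $v(q)>m$. Hence
$\delta=p\,\frac{d}{dx}=\frac{p}{nt^{n-1}}\frac{d}{dt}$ is a
derivation in our sense, and $q\in\mm^2$ by Lemma~\ref{low}(a). Now
\eqref{lead} gives $\delta y+bt^k\in V$. In particular $\delta y$
lies in $W$, as does $\delta x=p$. Since $W$ is a
$\varphi^*(\loc_2)$-module, the chain rule gives
$\delta\mm\subset W$, and so $\delta W\subset W$.
\smallskip

(ii) $\Rightarrow$ (i). There are $p=\varphi^*P$ and $q=\varphi^*Q$
in $\mm$ such that
\[
p=\delta x+O(t^k),\qquad q=\delta y+bt^k+O(t^{k+1}).
\]
As $\delta y=\delta x\cdot dy/dx$ and $v(dy/dx)=m-n>0$, they satisfy
\eqref{lead}. So $Q\,dX-P\,dY$ has value $k+n$. Since $\delta$
raises orders, $v(p)>n$ and $v(q)>m$, and the form is in
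$\Omega_2^+$ by Lemma~\ref{trace}.
\smallskip

(ii) $\Leftrightarrow$ (iii). Let $\delta$ and $T$ correspond under
\eqref{explog}. Since $Tt^k-t^k\in V$, conditions (ii) and (iii) are
the same condition
\begin{equation}\label{same}
LW\subset W,\qquad Ly+bt^k\in V,
\end{equation}
imposed on $L=\delta$ and on $L=T-1$, respectively. Suppose that one
of these two operators, $L$, satisfies it. The other has the form
$L'=L+\sum_{j\geq2}c_jL^j$, with $c_j\in\C$. The terms with $j>k$
may be ignored, because their sum has its image in
$(t^{k+1})\subset V\subset W$. Hence $L'W\subset W$. Moreover
$LV\subset V$, because $L(fg)$ is either $fLg+gLf$ or
$fLg+gLf+Lf\,Lg$. Applying $L$ to $Ly+bt^k$, and using
$Lt^k\in(t^{k+1})$, we get $L^2y\in V$. Then $L^jy\in V$ for all
$j\geq2$, so $L'y\equiv Ly$ modulo $V$. Thus $L'$ satisfies
\eqref{same}.
\smallskip

(iii) $\Rightarrow$ (iv). Let $\tau=Tt$. There are $x_1\in\mm$ and
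$y_1\in y+\mm^2$ such that
\[
x_1=\tau^n+O(t^k),\qquad y_1=y(\tau)+b\tau^k+O(t^{k+1}).
\]
These two series converge, whether or not $\tau$ does, and
Lemma~\ref{low}(b) applies to them. The root $\rho$ of $x_1$ equals
$\tau\,(1+O(t^{k-n}))$, so $\rho^i=\tau^i+O(t^{k+1})$ for every
$i>n$. As $m>n$, it follows that
$y_1=y(\rho)+b\rho^k+O(t^{k+1})$, and we take
$z=y_1\circ\rho^{-1}$.
\smallskip

(iv) $\Rightarrow$ (iii). Let $T=\rho^*$, with $\rho=t+O(t^2)$ as in
\eqref{equiv}, so that $T\mm_\psi=\mm$. Since $\psi$ and $\varphi$
agree modulo $t^k$, we have $W=\mm_\psi+(t^k)$, whence $TW=W$. The
element $Tz-y$ of $\mm$ has order greater than $m$, so it lies in
$\mm^2$. It differs from $T(y+bt^k)-y$ by $O(t^{k+1})$.
\end{proof}

\section{Normal Forms}

We now prove Theorem~\ref{main}. Existence comes from the
implication (i)~$\Rightarrow$~(iv) of Proposition~\ref{key}, and
uniqueness from its converse.

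\begin{proof}[Existence]
Let $\varphi$ be a Puiseux parametrization, and go through
$k=m+1,\dots,N-1$ in increasing order. Whenever $k+n\in\Lambda^+$
and the current coefficient $a_k$ is not zero, apply
Proposition~\ref{key} with $b=-a_k$. This removes the term of order
$k$, and changes neither the earlier terms nor $\Lambda^+$. By
\eqref{cond} and Lemma~\ref{low}(b), with $x_1=t^n$, we may then
delete all terms of order at least $N$. We arrive at an equivalent
parametrization
\[
\psi=\Big(t^n,\ t^m+
\sum_{\substack{m<i<N\\ i+n\notin\Lambda^+}}a_it^i\Big),
\qquad\text{with}\quad
\psi^*\omega_0=n\sum_i(i-m)a_it^{i+n-1}dt .
\]

If all the $a_i$ vanish, then $\psi=(t^n,t^m)$, and
$\Lambda\subset\Gamma$ by Lemma~\ref{zariski}.

Otherwise, let $\mu$ be the least $i$ with $a_i\neq0$. Then
$\mu+n=v_\psi(\omega_0)$ lies in $\Lambda\setminus\Lambda^+$. By
Lemma~\ref{hyper}, it is the only element of that set and it is not
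in $\Gamma$. By Lemma~\ref{zariski}, all smaller elements of
$\Lambda$ are in $\Gamma$. Hence $\mu=\lambda$ and
\begin{equation}\label{plus}
\Lambda^+=\Lambda\setminus\{\lambda+n\}.
\end{equation}
If $r^{\lambda-m}a_\lambda=1$, then $\psi_r$ has the form
\eqref{normal}.
\end{proof}

Note that we have proved \eqref{plus} for every Puiseux
parametrization with $\Lambda\not\subset\Gamma$.

\begin{proof}[Uniqueness]
Let $\varphi$ and $\varphi'$ be as in the theorem. The condition on
$r$ stated there means that $\varphi=\varphi'_r$, so it implies
$\mathcal A$-equivalence. Conversely, if $\varphi$ and $\varphi'$
are $\mathcal A$-equivalent, then $\varphi$ is strictly equivalent
to $\varphi'_r$ for some $r\in\C^*$. Suppose that these two
parametrizations differ, and let $k>m$ be the first order at which
they do. Proposition~\ref{key} gives $k+n\in\Lambda^+$. By
\eqref{plus}, $k\neq\lambda$ and $k+n\in\Lambda$, so neither
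$\varphi$ nor $\varphi'_r$ has a term of order $k$. This
contradiction shows that $\varphi=\varphi'_r$.
\end{proof}

\section{Some examples}

The first example is the case that needs a separate argument in
\cite[Proposition 5.1]{HH}. The second shows why one has to
exponentiate.

\begin{example}
Suppose that $2m=en$ for an integer $e$, and let
$\varphi=(t^n,t^m+t^\lambda+\cdots)$. The form $d(Y^2-X^e)$ has
value $m+\lambda$ and, being exact, lies in $\Omega_2^+$. So
Proposition~\ref{key} removes the term of order $m+\lambda-n$ like
any other. For $(t^6,t^9+t^{10}+\cdots)$ this is the term of order
$13$.
\end{example}

\begin{example}
Let $\varphi=(t^7,t^8+t^{18})$, $p=7sx^2$ and $q=8sxy$, with
$s\in\C^*$. Then \eqref{lead} holds with $k=25$ and $b=-10s$. The
first order change $x_1=x+p$, $y_1=y+q$ leads to
$(t^7,t^8+t^{18}-4s^2t^{22}+\cdots)$, which disturbs a term of order
less than $k$. The exponential of $\delta=7sx^2\,d/dx$ sends $x$ to
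$x_1=x(1-7sx)^{-1}$, and one may take $y_1=y(1-7sx)^{-8/7}$. Then
$\rho=t(1-7sx)^{-1/7}$ and
\[
y_1=\rho^8+\rho^{18}(1-7sx)^{10/7}
=\rho^8+\rho^{18}-10s\rho^{25}+\cdots,
\]
as Proposition~\ref{key} predicts.
\end{example}

\end{document}
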